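# Size and exceptional points of the Liouvillian spectral collapse in the Scully-Lamb laser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The laser threshold is the standard example of a continuous dissipative phase transition. Numerical work on the Scully-Lamb laser model (SLLM) indicates that it is marked by a Liouvillian spectral collapse, in which infinitely many decay rates vanish together, and this degeneracy has been classified as diabolic. Here we prove the collapse directly for the Lindblad equation, with an arbitrary amplitude-phase coupling $\alpha$, and determine its size and structure. For $\alpha=0$, the number of modes slower than any fixed rate grows as $N^{2/3}$, where $N$ is the saturation photon number. It follows an explicit scaling function in a gain window of width $N^{-1/3}$. Once $\alpha$ can be tuned, the collapsing spectrum is no longer purely diabolic: every phase-dependent symmetry sector contains exceptional points, and their number diverges with $N$. In high sectors these points have a sharp onset at $|\alpha|=\sqrt3$, where they are governed by the imaginary cubic oscillator. They are visible in the field correlation functions.

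## I. Introduction

The quantum theory of Scully and Lamb [1] describes a laser through a master equation for a single cavity mode. Its threshold was soon recognized as an analog of a second-order phase transition [2]. More recently, Minganti, Arkhipov, Miranowicz, and Nori [3] examined this transition through the Liouvillian spectrum. They found numerically that, in each $U(1)$ symmetry sector, many decay rates approach zero at a common speed. They named this effect the *Liouvillian spectral collapse*, and argued that it produces diabolic points rather than exceptional points (EPs). It survives when dephasing removes the symmetry breaking [3,4].

These findings leave three questions open. Can the collapse be proved? How many modes take part in it? Is its diabolic character a general property of the threshold?

Here we address them for the SLLM with a general saturation law and an intensity-dependent frequency shift of relative strength $\alpha$. *We prove that the collapse occurs for every $\alpha$, that it involves of order $N^{2/3}$ modes at $\alpha=0$, and that it contains infinitely many EPs in the plane of gain and $\alpha$, with a sharp onset at $|\alpha|=\sqrt3$ in high sectors.*

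Much is known at the level of the Fokker-Planck approximation. Its eigenvalues near threshold were computed in Ref. [5], and for a detuned laser in Ref. [6]. The same operator describes the noisy Hopf bifurcation [7]. Slow photon-number relaxation in the SLLM itself was found in Ref. [8]. The closest later work is that of Dutta, Zhang, and Haque [9]. By a semiclassical expansion and numerics for a spin model, they found a collapse at a Hopf bifurcation, with the $j$th rate scaling as $j^{3/2}$ over the square root of the system size (see also Ref. [10]). Our limiting operator and the scale $N^{-1/2}$ are therefore known, and our contribution on that point is a proof of convergence.

To our knowledge, the counting law and the results on EPs are new, even for the classical equation. Liouvillian EPs have been studied for driven or coupled self-sustained oscillators [11], whereas those found here need neither a drive nor a second mode.

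Section II introduces the model and its symmetry sectors. In Sec. III we prove the collapse and count its modes. In Sec. IV we establish the EPs, locate their onset, and show how to witness them. Section V contains our conclusions, and Appendices A–D give the technical parts of the proofs.

## II. The Scully-Lamb model with amplitude-phase coupling

### A. The model

We measure rates in units of the cavity loss rate, $\Gamma=1$. The density matrix obeys

$$
\partial_t\hat\rho=\mathcal L\hat\rho=-i[\hat H,\hat\rho]+\sum_{j=1}^3\Big(\hat L_j\hat\rho\hat L_j^\dagger-\tfrac12\{\hat L_j^\dagger\hat L_j,\hat\rho\}\Big),\tag{1}
$$

where $\hat H=\omega\hat n+U\hat n^2/2$, $\hat n=\hat a^\dagger\hat a$, and

$$
\hat L_1=\sum_{n=1}^{M}\sqrt{nG_n}\,|n\rangle\langle n-1|,\qquad \hat L_2=\sqrt\beta\,\hat a\hat a^\dagger,\qquad \hat L_3=\hat a .\tag{2}
$$

The saturated gain is $G_n=A\,g(Bn/A)$, with unsaturated gain $A$ and saturation rate $B$. We set

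$$
B=1/N,\qquad U=\alpha B/2 .\tag{3}
$$

The thermodynamic limit is $N\to\infty$, and the threshold is $A=1$. The parameter $\alpha$ plays the role of the linewidth enhancement factor [12].

We assume that $g$ is continuously differentiable on an interval $[0,c_1]$, with $g>0$, $g'<0$, and $g(0)=-g'(0)=1$. The model of Ref. [3] has $g(x)=(1-x/2)^2$, $\alpha=0$, and $\beta=3B/4+\eta$, where $\eta$ is an additional dephasing rate.

That gain law is unphysical at very large $n$. We therefore switch off the gain above $M=\lfloor c_0N\rfloor$, for any fixed $0<c_0<c_1$, and work on the invariant space spanned by $|0\rangle,\dots,|M\rangle$. None of our limits depends on $c_0$ or $g$. Below, $c$ and $C$ denote positive constants that may change from line to line.

### B. Symmetry sectors

The $U(1)$ symmetry decouples the diagonals $\sum_n\rho_n|n+k\rangle\langle n|$. Sector $-k$ is the Hermitian conjugate of sector $k$, so we take $k\ge0$. Equation (1) gives

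$$
\begin{aligned}
\dot\rho_n={}&\sqrt{(n+1)(n+k+1)}\,\rho_{n+1}+\sqrt{n(n+k)G_nG_{n+k}}\,\rho_{n-1}\\
&-\big[l_n+f_{n+1}+iUkn+ik\omega+\tfrac12(\beta+iU)k^2\big]\rho_n ,
\end{aligned}
$$

where $l_n=n+k/2$, $f_n=[nG_n+(n+k)G_{n+k}]/2$, and $G_{M+1}=0$.

The steady-state populations are proportional to $p_n=G_1\cdots G_n$. Substituting $\rho_n=(p_np_{n+k})^{1/4}u_n$ shows that the Liouvillian eigenvalues are exactly

$$
\lambda=-ik\omega-\tfrac12(\beta+iU)k^2-\frac{E}{\sqrt N},\tag{4}
$$

where $E$ runs over the eigenvalues of

$$
T_{k,N}=\sqrt N\,S_k+i\kappa\,\frac{\operatorname{diag}(n)}{\sqrt N},\qquad \kappa=\frac{\alpha k}{2}.\tag{5}
$$

The real symmetric matrix $S_k$ is defined by

$$
\langle u,S_ku\rangle=\sum_n h_n|u_n-u_{n-1}|^2+\sum_nW_n|u_n|^2,\tag{6}
$$

with $h_n=\sqrt{n(n+k)}\,(G_nG_{n+k})^{1/4}$ and $W_n=l_n+f_{n+1}-h_n-h_{n+1}$.

The matrix $T_{k,N}$ is tridiagonal with nonzero off-diagonal entries, so each eigenvalue has only one eigenvector. *Any multiple eigenvalue within a sector is therefore an EP*, meaning that it has a nontrivial Jordan block. For $\kappa=0$ the matrix is real symmetric, and its eigenvalues $E_0<E_1<\cdots$ are simple. Reversing the sign of $\alpha$ conjugates $T_{k,N}$.

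## III. Spectral collapse at the lasing threshold

For $A$ close to $1$ and for all $n$ and $k$, Appendix A gives the bounds

$$
h_n\ge cn,\qquad W_n\ge c\Big[\frac{k^2}{n+k+1}+\frac{(n+k)^3}{N^2}\Big]-C\big(N^{-1/2}+N|A-1|^3\big).\tag{7}
$$

It also gives $h_n/n\to1$ and

$$
W_n\simeq\frac{k^2}{4n}+\frac n4\Big(A-1-\frac nN\Big)^2+\frac{A-1}{2}-\frac nN\tag{8}
$$

in two regimes:

1. For fixed $k$, $A-1=O(N^{-1/2})$, and $n$ of order $N^{1/2}$, the error is $o(N^{-1/2})$.
2. For $k=O(N^{1/3})$, $A-1=O(N^{-1/3})$, and $n$ of order $N^{2/3}$, the error is $o(1)$.

### A. The thermodynamic limit

Let $A=1+\mu/\sqrt N$ and $x=n/\sqrt N$. On $L^2(0,\infty)$, define

$$
T_k=-\partial_x\,x\,\partial_x+V(x)+i\kappa x,\qquad V(x)=\frac{k^2}{4x}+\frac{x(x-\mu)^2}{4}+\frac\mu2-x,\tag{9}
$$

through its quadratic form. Up to sign and a similarity transformation, this is the $k$th angular component of the Fokker-Planck operator of Refs. [5–7]. That operator describes a noisy amplitude $\mathcal E$ with drift $[\mu-(1+i\alpha)|\mathcal E|^2]\mathcal E/2$.

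**Result 1.** *Fix $k$, $\mu$, and $\alpha$. The operator $T_k$ has infinitely many eigenvalues. If none has real part $\Lambda$, the eigenvalues of $T_{k,N}$ in $\operatorname{Re}E<\Lambda$ converge to those of $T_k$, with algebraic multiplicities. The same holds along convergent sequences of parameters.*

To prove this, regard $u$ as a step function of $x$. By Eq. (8), the coefficients of the form of $T_{k,N}$ converge locally uniformly to those of $T_k$.

Consider normalized vectors with $\operatorname{Re}\langle u,T_{k,N}u\rangle$ bounded. Equation (7) bounds both $\int x^3|u|^2dx$ and $\sum_n n|u_n-u_{n-1}|^2$. The first bound prevents loss of weight to infinity. The second, with the Cauchy-Schwarz inequality, gives $|u(x)|^2\le C(1+|\ln x|)$ for $x\le1$, which prevents concentration at the origin. Lemma 1 of Appendix A then yields norm convergence of the resolvents.

Equation (7) also gives $\operatorname{Re}E\ge-C$ and

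$$
|\operatorname{Im}E|=|\kappa|\langle x\rangle\le C(1+|\operatorname{Re}E|)^{1/3}.
$$

All eigenvalues in the half plane thus lie in a fixed compact set, and they converge as claimed.

Finally, for $\kappa=0$, $T_k$ is self-adjoint with compact resolvent, so it has infinitely many eigenvalues. By Lemma 2 of Appendix B, none is lost to infinity as $\kappa$ varies. ∎

An integration by parts gives

$$
\operatorname{Re}\langle\psi,T_k\psi\rangle=\int_0^\infty\Big[x\Big|\psi'+\frac{x-\mu}{2}\psi\Big|^2+\frac{k^2}{4x}|\psi|^2\Big]dx .\tag{10}
$$

Hence $\operatorname{Re}E>0$ for every mode except the steady state. For $\beta=O(1/N)$, every other decay rate with fixed sector and index vanishes exactly as $N^{-1/2}$. At $\alpha=0$ the Liouvillian is diagonalizable for all $N$, which proves the diabolic collapse proposed in Ref. [3].

### B. The number of collapsing modes

The total number of slow modes is controlled by sectors and indices that grow with $N$. It has its own, wider critical window.

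**Result 2.** *Let $\alpha=0$, $\beta=O(1/N)$, and $A=1+\nu N^{-1/3}$. For fixed $\nu$ and $\gamma>0$, the number $\mathcal N(\gamma)$ of eigenvalues of $\mathcal L$ with $|\operatorname{Re}\lambda|\le\gamma$ satisfies*

$$
\lim_{N\to\infty}\frac{\mathcal N(\gamma)}{N^{2/3}}=\int_0^\infty\big[\gamma-v(y)\big]_+dy,\qquad v(y)=\frac{y(y-\nu)^2}{4},\tag{11}
$$

*where $[\,\cdot\,]_+$ is the positive part. At threshold, $\mathcal N(\gamma)\sim3(\gamma/2)^{4/3}N^{2/3}$.*

Set $y=n/N^{2/3}$. By Eq. (7), there are constants $Y$ and $L$ such that $W_n>\gamma$ whenever $y\ge Y$ or $k\ge LN^{1/3}$. Only sectors with $|k|<LN^{1/3}$ contribute, and for these $\beta k^2\to0$.

Let $k/N^{1/3}\to\ell$, and cut the chain in Eq. (6) into blocks. By the min-max principle, dropping the bonds between blocks gives an upper bound on the count $\mathcal N_k$. Requiring $u$ to vanish at the block ends gives a lower bound.

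A free block of $m$ sites with constant coefficients has eigenvalues $W+4h\sin^2(\pi j/2m)$, for $0\le j<m$. For large $h$, the number below $\gamma$ is

$$
[1+o(1)]\,\frac m\pi\sqrt{[\gamma-W]_+/h}+O(1),
$$

and pinning the ends changes it by at most two.

In the region $y<\delta$, use dyadic blocks $2^i\le n<2^{i+1}$. By Eq. (7) each contributes at most $C2^{i/2}$, for a total of $C\sqrt\delta N^{1/3}$. The same argument up to $y=Y$ gives $\mathcal N_k\le CN^{1/3}$ uniformly in $k$.

In the region $\delta\le y\le Y$, use blocks of small fixed width in $y$, together with Eq. (8). Letting $N\to\infty$, and then sending the width and $\delta$ to zero, we find

$$
\frac{\mathcal N_k}{N^{1/3}}\to\frac1\pi\int_0^\infty\Big[\gamma-v(y)-\frac{\ell^2}{4y}\Big]_+^{1/2}\frac{dy}{\sqrt y}.\tag{12}
$$

Dominated convergence turns the sum over $k$ into an integral over $\ell\in\mathbb R$. Since $\int[s-\ell^2/4y]_+^{1/2}d\ell=\pi\sqrt y\,[s]_+$, Eq. (11) follows. ∎

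With a fixed additional dephasing $\eta>0$, only finitely many sectors contribute. Equation (12) then applies with $\ell=0$ and $\gamma$ replaced by $\gamma-\eta k^2/2$. Removing the symmetry breaking thus lowers the exponent from $2/3$ to $1/3$.

## IV. Characterizing and witnessing the exceptional points

We return to $A=1+\mu/\sqrt N$ and take $k\ge1$. Only the solution behaving as $x^{k/2}$ at the origin belongs to the form domain. Multiple eigenvalues of $T_k$ are therefore EPs as well.

Let $\phi\propto x^{k/2}e^{-(x-\mu)^2/4}$ be normalized, and let $\zeta=k/2+i\kappa$. Direct differentiation gives

$$
T_k(x^n\phi)=\big[(n+\zeta)x^{n+1}-\mu(n+k/2)x^n-n(n+k)x^{n-1}\big]\phi .\tag{13}
$$

### A. Infinitely many exceptional points in each sector

**Result 3.** *For every $k\ge1$ and $R_0>0$ there are $R$ and $\Lambda$ with the following property. For all sufficiently large $N$, the matrix $T_{k,N}$ has an EP with*

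$$
\kappa>0,\qquad R_0\le\max(|\mu|,\sqrt\kappa)\le R,\qquad |E|\le\Lambda .
$$

*Consequently, the number of EPs in the collapsing spectrum diverges with $N$, and $T_k$ has infinitely many.*

The idea is that a large detour in parameter space carries the slow modes below threshold into modes of the unstable vacuum above threshold. The direct path at $\alpha=0$ instead carries the slowest one into the phase-diffusion mode. As in the theory of anharmonic oscillators [13], such a mismatch requires a branch point.

In the $(\mu,\kappa)$ plane, let $\mathcal C_r$ be the polygonal path

$$
(r,0)\to(r,r^2)\to(-r,r^2)\to(-r,0).
$$

Define the vacuum levels

$$
e_j=\sqrt{\mu^2+4i\kappa}\,\Big(j+\frac{k+1}{2}\Big)+\frac\mu2 ,
$$

with the principal square root. For any $J$ and all large $R$, Appendix C proves two facts about $T_k$.

**(a)** On the part of $\mathcal C_R$ between $(R,\sqrt R)$ and $(-R,0)$, the circles $|E-e_j|=R/4$ with $j\le J$ avoid the spectrum. At $(-R,0)$, the $j$th circle encloses $E_j$.

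**(b)** On the remaining part of $\mathcal C_R$, no eigenvalue has $\operatorname{Re}E=R/20$. At $(R,0)$, we have $E_0<R/20$.

For fixed $R$, Result 1 transfers both facts to $T_{k,N}$ with large $N$.

Now follow the lowest eigenvalue of $T_{k,N}$ from $(r,0)$ along $\mathcal C_r$. If it stays simple, it arrives at an eigenvalue of some index $j_N(r)$ at $(-r,0)$. Lemma 2 and Result 1 give $j_N(R_0)\le J$, with $J$ independent of $N$.

Choose $R>R_0$ so that (a) and (b) hold for this $J$. By (b), the eigenvalue followed along $\mathcal C_R$ reaches $(R,\sqrt R)$ with $\operatorname{Re}E<R/20$. By (a), a branch ending at an index $j\le J$ has $\operatorname{Re}E\ge\operatorname{Re}e_j-R/4\ge5R/4$ at that point. Thus $j_N(R)>J$.

If the followed eigenvalue stayed simple on every $\mathcal C_r$ with $R_0\le r\le R$, it would depend continuously on $r$, and $j_N(r)$ would be constant. It must therefore meet an EP on one of these paths. Lemma 2 bounds $|E|$ there independently of $N$.

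Repeating the argument with disjoint intervals $[R_0,R]$ gives arbitrarily many EPs. By Result 1, their limit points as $N\to\infty$ are EPs of $T_k$. ∎

### B. The critical coupling $\sqrt3$

In high sectors, we can locate the onset of the EPs. We use one published fact about the imaginary cubic oscillator,

$$
-\partial_\xi^2+i\xi^3+ib\xi\quad\text{on }L^2(\mathbb R).\tag{14}
$$

Eremenko and Gabrielov [14] proved that, for real $b$, its real eigenvalues form disjoint analytic curves. Each curve covers the half line $b\ge0$ twice, once with each of its two ends. The minimum $b_*<0$ of $b$ on any such curve is therefore a branch point: a small complex loop around $b_*$ permutes eigenvalues nontrivially. These crossings are also studied in Ref. [15].

**Result 4.** *(i) Fix $\mu_0>0$ and $\alpha_0<\sqrt3$. For all sufficiently large $k$, the entire spectrum of $T_k$ is simple throughout $|\mu|\le\mu_0$, $|\alpha|\le\alpha_0$.*

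*(ii) Fix a branch point $b_*$ as above and let $K=k/\sqrt3$. For all large $k$, $T_k$ has an EP at*

$$
\begin{aligned}
\mu&=\big[\sqrt2\,|b_*|\sin\tfrac\pi5+o(1)\big]K^{-3/10},\\
\alpha&=\sqrt3+\big[\tfrac{2}{\sqrt3}|b_*|\big(\cos\tfrac\pi5-\sin\tfrac\pi5\big)+o(1)\big]K^{-4/5}.
\end{aligned}\tag{15}
$$

*So does $T_{k,N}$, when $N$ is sufficiently large depending on $k$.*

In any window $|\mu|\le\mu_0$, the smallest $|\alpha|$ at which $T_k$ has an EP therefore tends to $\sqrt3$ as $k\to\infty$. By Result 1, part (i) also holds for any bounded part of the spectrum of $T_{k,N}$ at large $N$.

The proof is in Appendix D, but the origin of the value $\sqrt3$ is easy to see. For large $k$, the leading potential is $k^2/4x+x^3/4+i\alpha kx/2$. Its stationary points satisfy

$$
x^2=\frac k3\Big(-i\alpha\pm\sqrt{3-\alpha^2}\Big).
$$

They merge at $\alpha=\sqrt3$, where the potential becomes locally cubic.

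### C. Signature in the field correlations

None of these EPs is hidden by a vanishing overlap. *Fix $k\ge1$ and a bounded range of $\mu$, $\alpha$, and $E$. For large $N$, a Jordan block of size $m$ in this range contributes a nonzero term $t^{m-1}e^{\lambda t}$ to*

$$
\langle\hat a^{\dagger k}(0)\hat a^k(t)\rangle_{\rm ss}=\operatorname{Tr}\big[\hat a^ke^{t\mathcal L}(\hat\rho_{\rm ss}\hat a^{\dagger k})\big].
$$

In the variables $u_n$, the observable is represented by $v_n=(p_np_{n+k})^{1/4}\sqrt{(n+k)!/n!}$. The initial vector is proportional to $\tilde v_n=(p_{n+k}/p_n)^{1/2}v_n$. We have $\ln p_n\to\mu x-x^2/2$ and $\ln p_n\le\mu x-cx^2$. After normalization, both vectors thus converge to $\phi$ in $L^2$.

Since $T_{k,N}$ is complex symmetric, the highest nonzero power of the nilpotent part of the block is proportional to $uu^{T}$, where $u$ is the eigenvector. The required coefficient is then a nonzero multiple of $(v^Tu)(u^T\tilde v)$.

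If it vanished along a sequence $N\to\infty$, a limiting eigenfunction $\psi$ would satisfy $\int\phi\psi\,dx=0$. Because $n+\zeta\ne0$, Eq. (13) would give $\int x^n\phi\psi\,dx=0$ for all $n$ by induction. The Fourier transform of $\phi\psi$ is entire, so this forces $\psi=0$, a contradiction. ∎

For $k=1$, the EPs of Result 3 thus appear as multiple poles in the emission spectrum of the laser.

## V. Discussion and conclusions

We have proved the Liouvillian spectral collapse of the SLLM for a general saturation law and any amplitude-phase coupling. At $\alpha=0$, the collapse has two scales. Individual rates are critical for $|A-1|\sim N^{-1/2}$, while the total number of slow modes is critical for $|A-1|\sim N^{-1/3}$.

Reference [3] excluded EPs on the grounds that nondecaying Liouvillian modes cannot form Jordan blocks. Its conclusion is correct for its model, which has $\alpha=0$. That reasoning, however, does not constrain blocks whose nilpotent part vanishes together with the decay rates. We have shown that such blocks are abundant when $\alpha$ is tunable. They act on the critical timescale $\sqrt N$, over which the collapse is observed. By Eq. (4), dephasing damps these modes without moving the EPs in parameter space.

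Several points remain open. The counting law is proved only for $\alpha=0$. The onset at $\sqrt3$ is asymptotic in $k$, and we have not located the first EP of the sector $k=1$. We have also not shown that the Jordan blocks have size exactly two. Lasers whose gain medium cannot be eliminated require a separate analysis.

## Appendix A: Estimates and resolvent convergence

### 1. The discrete potential

Let $m=n+k$, $s_n=\sqrt{G_n}$, $d_n=f_n-l_n$, and $w_n=l_n+f_n-2h_n$. For $m<M$, the following identities are exact:

$$
\begin{aligned}
W_n&=\tfrac12(w_n+w_{n+1})+\tfrac12(d_{n+1}-d_n),\\
w_n&=\tfrac n2(1-s_n)^2+\tfrac m2(1-s_m)^2+\big(\sqrt{ms_m}-\sqrt{ns_n}\big)^2,\\
d_{n+1}-d_n&=\tfrac12\big[G_{n+1}-1+n(G_{n+1}-G_n)\big]+(n\to m).
\end{aligned}
$$

For $n=o(N)$, we have $G_{n+1}-G_n=-[1+o(1)]/N$. Substitution gives Eq. (8) in both regimes.

For all $n<M$, we have $c/N\le G_n-G_{n+1}\le C/N$, and $G_n$ is bounded above and away from zero. Hence $h_n\ge cn$ and $1-G_m\ge cm/N-|A-1|$. Distinguishing whether $cm/N$ exceeds $2|A-1|$ gives

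$$
w_n\ge cm^3/N^2-CN|A-1|^3 .
$$

The Cauchy-Schwarz inequality, applied to the three squares in $w_n$, gives $5w_n\ge(\sqrt m-\sqrt n)^2$. Thus $w_{n+1}\ge k^2/[20(m+1)]$.

Finally, $|d_{n+1}-d_n|\le|A-1|+C(m+1)/N$. By Young's inequality, this is at most $\epsilon m^3/N^2+C_\epsilon(N^{-1/2}+N|A-1|^3)$ for any $\epsilon>0$. This proves Eq. (7) for $m<M$. At the last site, $AG_M\le1-c$ implies $W_n\ge l_n-h_n\ge cN$, which is sufficient.

### 2. A compactness criterion

We use a standard compactness argument [16].

**Lemma 1.** *Let $q_j(v,u)=\int(a_j\bar v'u'+V_j\bar vu)$ be closed sectorial forms on intervals exhausting an open interval $I$, with $\operatorname{Re}a_j\ge0$ and $\operatorname{Re}V_j\ge1$. Suppose that:*

1. *The coefficients converge locally uniformly to those of a sectorial form $q$ with compact resolvent, and $\operatorname{Re}a$ is locally bounded away from zero.*
2. *$C_c^\infty(I)$ is dense among the functions with finite $\operatorname{Re}q$.*
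3. *Sequences with bounded $\operatorname{Re}q_j(u_j,u_j)$ lose no $L^2$ weight to the ends of $I$.*

*Then the associated inverses $T_j^{-1}$, extended by zero, converge in norm to $T^{-1}$. The same holds for step functions of vanishing mesh, with difference quotients replacing derivatives.*

Let $f_j\to f$ weakly and set $u_j=T_j^{-1}f_j$. Then $\operatorname{Re}q_j(u_j,u_j)$ is bounded. The $u_j$, or their linear interpolations, are locally bounded in $H^1$. By condition 3, a subsequence converges in $L^2$ to some $u$ with finite $\operatorname{Re}q$.

Passing to the limit gives $q(v,u)=\langle v,f\rangle$ for all test functions $v$, so $u=T^{-1}f$ by condition 2. Thus $T_j^{-1}f_j\to T^{-1}f$ for every weakly convergent sequence. Since $T^{-1}$ is compact, this implies norm convergence. ∎

Convergence of eigenvalues and spectral projections follows [17]. In our applications, $\operatorname{Re}V_j\ge1$ is arranged by shifting the spectral parameter. Condition 2 follows by cutting off near the ends of $I$. For $k=0$, one first truncates $u$ to be bounded and uses a logarithmic cutoff at the origin.

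## Appendix B: Eigenvalues do not escape to infinity

**Lemma 2.** *Fix $k\ge1$, a compact set of parameters $(\mu,\kappa)$, and numbers $L$ and $\Lambda$. Consider a continuous eigenvalue branch along a path of length at most $L$ in this set, starting in $|E|\le\Lambda$. There is a $\Lambda'$ such that every such branch stays in $|E|\le\Lambda'$, both for $T_k$ and for $T_{k,N}$ with large $N$.*

We first show that normalized eigenfunctions of $T_k$ obey

$$
\Big|\int\psi^2dx\Big|\ge c\qquad\text{for }|E|\ge\Lambda_0,\tag{B1}
$$

with $\Lambda_0$ large enough. Suppose instead that $|E|\to\infty$ and $\int\psi^2\to0$ along a sequence.

The quadratic form gives $\int(x|\psi'|^2+x^3|\psi|^2)\le C(1+\operatorname{Re}E)$ and $\operatorname{Im}E=\kappa\langle x\rangle$. Hence $\operatorname{Re}E\to\infty$. Define

$$
X=(4\operatorname{Re}E)^{1/3},\quad\epsilon=2/X^2,\quad u(y)=\sqrt X\,\psi(Xy),\quad P=\epsilon yu' .
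$$

Then $\int(|P|^2/y+y^3|u|^2)dy\le C$, and the eigenvalue equation reads

$$
\epsilon yP'=(-Q+i\epsilon yw)u .
$$

Here $w=2\kappa(y-\langle y\rangle)$, and $Q=y[1-V(Xy)/\operatorname{Re}E]$ is a polynomial converging to $y-y^4$.

Introduce $F=|P|^2+Q|u|^2$, $Z=P^2+Qu^2$, and $J=\operatorname{Im}(\bar uP)$. They vanish at $y=0$, and we extend them by zero to $y<0$. They satisfy

$$
\begin{gathered}
F'=Q'|u|^2+2wJ,\qquad J'=w|u|^2,\qquad Z'=Q'u^2+2iwuP,\\
F-2Q|u|^2=\epsilon y(\operatorname{Re}\bar uP)',\qquad Z-2Qu^2=\epsilon y(uP)'-i\epsilon ywu^2,\\
F^2-|Z|^2=4QJ^2 .
\end{gathered}
$$

The first line bounds their variation locally. Along a subsequence, they therefore converge almost everywhere and locally in $L^1$. We may also assume that $w$ converges, that $|u|^2dy$ converges to a probability measure $\sigma$ with finite third moment, and that $u^2dy$ converges to a complex measure $\tilde\sigma$. We have $|\tilde\sigma|\le\sigma$ and $\int d\tilde\sigma=0$.

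Since $2uP=\epsilon y(u^2)'\to0$ as a distribution, the limits obey

$$
\begin{gathered}
Z\,dy=2Q\,d\tilde\sigma,\qquad dZ=Q'd\tilde\sigma,\\
F\,dy=2Q\,d\sigma,\qquad dF=Q'd\sigma+2wJ\,dy,\qquad dJ=w\,d\sigma .
\end{gathered}
$$

The first pair makes $Z$ a constant multiple of $\sqrt{|Q|}$ on each of $(0,1)$ and $(1,\infty)$. On $(1,\infty)$ the constant is zero, because the third moment is finite. The function $Z$ has no jump at $0$ or $1$, where $Q'\ne0$, so $\tilde\sigma$ has no atoms there. The condition $\int d\tilde\sigma=0$ now gives $Z=0$ everywhere.

It follows that $F^2=4QJ^2$. Thus $F$ and $\sigma$ vanish on $(1,\infty)$, where $Q<0$. Moreover, $F$ has no jump at $0$ or $1$, so $\sigma$ has no atoms there. On $(0,1)$ we obtain $d\sigma=|J|Q^{-1/2}dy$, and therefore

$$
|J(y)|\le C\int_0^y|J|\,Q^{-1/2}dy' .
$$

Gronwall's inequality gives $J=0$, and hence $\sigma=0$. This contradiction proves Eq. (B1).

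A Jordan chain $(T_k-E)\chi=\psi$ would imply $\int\psi^2=0$. Eigenvalues with $|E|\ge\Lambda_0$ are thus simple. Their parameter derivatives are $\partial E=\int\psi^2\,\partial(V+i\kappa x)/\int\psi^2$, so $|\partial E|\le C|E|$. Every branch is consequently bounded by

$$
\Lambda_1=[\max(\Lambda,\Lambda_0)+2]\,e^{CL}.
$$

For large $N$, consider a portion of a branch of $T_{k,N}$ with $\Lambda_0+1\le|E|\le\Lambda_1+1$. By the convergence statement of Result 1, it stays within $o(1)$ of the spectrum of $T_k$. That spectrum is simple and uniformly separated in this range, so the portion follows a single branch of $T_k$. It therefore cannot reach $\Lambda'=\Lambda_1+1$. ∎

## Appendix C: The spectrum along a large path

### 1. Vacuum modes

With $x=y/R$, the operator becomes

$$
\frac{T_k}{R}=-\partial_y\,y\,\partial_y+\frac{k^2}{4y}+\frac{\mu}{2R}+\Big[\frac y4\Big(\frac{y}{R^2}-\frac\mu R\Big)^2+\frac{(i\kappa-1)y}{R^2}\Big].
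$$

Consider the sum of the real and imaginary parts of the bracket, for large $R$. It is at least $y/16$ on the sides $\mu=-R$ and $\kappa=R^2$. On the side $\mu=R$ with $\kappa\ge\sqrt R$, it is at least $\min[y/16,(\sqrt R-1)/2]$, as one sees by splitting at $y=R^2/2$.

Lemma 1 therefore applies to $(1-i)T_k/R$ along any sequence $R\to\infty$ for which $\mu/R$ and $\kappa/R^2$ converge. The bracket tends to $\Omega^2y/4$, where $\Omega^2=\lim(\mu^2+4i\kappa)/R^2$, $|\Omega|\ge1$, and $0\le\arg\Omega\le\pi/4$.

The limiting eigenfunctions are the Laguerre functions $y^{k/2}e^{-\Omega y/2}L_j^{(k)}(\Omega y)$. Their eigenvalues are $\lim e_j/R$, with spacing $|\Omega|\ge1$. Every sequence of points on these parts of the paths has such a subsequence, so the circles in (a) avoid the spectrum for large $R$. At $(-R,0)$ the operators are self-adjoint and nonnegative, so their eigenvalues converge in order. This proves (a).

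### 2. The phase-diffusion mode

Let $\mu=R$, and let $T^0$ denote $T_k$ at $\kappa=0$. For $|x-R|\ge2$ we have $V\ge R/2$. On $|x-R|\le2$ we have $V\ge-R/2-2$, and the second Neumann eigenvalue of the kinetic term is at least $(R-2)\pi^2/16$. Since $\pi^2/16-1/2>1/9$, Neumann bracketing gives $E_1(T^0)\ge R/9$ for large $R$. Also $E_0(T^0)\ge0$, by Eq. (10).

Integrating the derivative of $(x-R)\phi^2$ gives

$$
\|(x-R)\phi\|^2=1+k\int(1-R/x)\phi^2dx\le k+1 .
$$

By Eq. (13), $(T_k-i\kappa R)\phi=\zeta(x-R)\phi$. This vector and $(T_k-i\kappa R)^\dagger\phi$ both have norm at most $D=|\zeta|\sqrt{k+1}$.

In particular, $E_0(T^0)\le\langle\phi,T^0\phi\rangle=O(1)$. For a unit vector $\chi\perp\phi$, the variational principle for $E_0+E_1$ gives

$$
\operatorname{Re}\langle\chi,T_k\chi\rangle\ge E_0+E_1-\langle\phi,T^0\phi\rangle\ge R/10 .
$$

Suppose that $\psi=a\phi+\chi$, with $\chi\perp\phi$, is an eigenfunction with $\operatorname{Re}E=R/20$. Pairing its equation with $\chi$ gives $\|\chi\|\le20D|a|/R$, so $a\ne0$. Pairing with $\phi$ then gives

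$$
R/20\le|E-i\kappa R|\le D(1+20D/R).
$$

For $\kappa\le\sqrt R$ the right-hand side is $O(\sqrt R)$, a contradiction. This proves (b). ∎

## Appendix D: High symmetry sectors

An eigenfunction of $T_k$ equals $x^{k/2}$ times an entire function that is nonzero at the origin. At the irregular singular point $x=\infty$, it is the recessive solution [18],

$$
\psi\propto x^{-i\kappa}e^{-(x-\mu)^2/4}\,[1+o(1)].\tag{D1}
$$

This holds in closed subsectors of $|\arg x|<\pi/4$, locally uniformly in $(E,\mu,\kappa)$. Every independent solution grows there.

### 1. Absence of exceptional points below $\sqrt3$

We label eigenfunctions by their complex zeros, adapting the method of Ref. [19]. On the ray $x=te^{i\theta}$, the normalized function $u(t)\propto\psi(te^{i\theta})$ obeys

$$
-(tu')'+e^{i\theta}\big[V(te^{i\theta})+i\kappa te^{i\theta}-E\big]u=0 .\tag{D2}
$$

Choose a small $\epsilon>0$ such that $\varrho=\sin3\epsilon/\sin\epsilon>\alpha_0^2$. This is possible because $\alpha_0<\sqrt3$. Taking $\theta=-\pi/4+\epsilon$ and pairing with $u$ gives

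$$
\operatorname{Im}(Ee^{-i\pi/4})=-\sin\epsilon\int\Big[t|u'|^2+\Big(\frac{k^2}{4t}+\frac{\varrho t^3}{4}-\kappa t\Big)|u|^2\Big]dt+O(1+\langle t^2\rangle).
$$

Let $\mathcal Q=\int[t|u'|^2+(k^2/t+t^3)|u|^2]dt$. Then $\mathcal Q\ge k^{3/2}$ and $\langle t^2\rangle\le\mathcal Q^{2/3}$. In addition,

$$
|\kappa|t\le\frac{\alpha_0}{\sqrt\varrho}\Big(\frac{k^2}{4t}+\frac{\varrho t^3}{4}\Big).
$$

For large $k$, every eigenvalue thus satisfies $\operatorname{Im}(Ee^{-i\pi/4})\le-c\mathcal Q$ and $|E|\le C\mathcal Q$. For $\vartheta=\pi/4-\epsilon'$ with $\epsilon'$ small, it follows that $\operatorname{Im}(Ee^{-i\vartheta})\le-ck^{3/2}$. The constant is independent of $\epsilon'$, $k$, and $E$.

On the ray $\theta=-\vartheta$, Eq. (D2) gives

$$
(t\operatorname{Im}\bar uu')'=I(t)|u|^2,\qquad I=-a_3t^3+a_2t^2+a_1t+a_0,
$$

where $a_3=\frac14\sin4\epsilon'$, $|a_1|\le\sqrt3\,k\epsilon'+C$, and $a_0\ge ck^{3/2}$. Fix $\epsilon'$ small enough and take $k$ large. The arithmetic-geometric mean inequality then gives

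$$
-t^3(I/t^2)'=a_3t^3+a_1t+2a_0\ge\big(3a_3^{1/3}a_0^{2/3}-|a_1|\big)t>0 .
$$

Hence $I$ changes sign exactly once. The flux $t\operatorname{Im}\bar uu'$ vanishes at both ends of the ray, so it is nonzero in between, and $\psi$ has no zero on the ray. Complex conjugation, with $\alpha\to-\alpha$, gives the same conclusion for $\theta=\vartheta$.

Zeros cannot enter from the origin or, by Eq. (D1), from infinity. The number of zeros in $|\arg x|<\vartheta$ is therefore constant along every continuous eigenvalue branch.

At $\mu=\alpha=0$, on any ray with $0<|\theta|\le\vartheta$, we have

$$
I=\tfrac14t^3\sin4\theta-t\sin2\theta-E\sin\theta,\qquad E>0 .
$$

This also changes sign once, so all zeros in the sector are real. By Sturm's theorem, the $j$th eigenfunction has exactly $j$ of them.

Suppose there were a multiple eigenvalue in the parameter rectangle. By Lemma 2, the eigenvalues, repeated according to multiplicity, can be followed continuously to $\mu=\alpha=0$. The spectrum is simple there, so we would obtain two different eigenfunctions with the same number of zeros. This contradiction proves Result 4(i).

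### 2. Exceptional points near $\sqrt3$

We reduce $T_k$ to the oscillator (14). Related rescalings between other polynomial potentials appear in Ref. [20]. Set

$$
x=x_*s,\qquad x_*=K^{1/2}e^{-i\pi/4},\qquad s=1+\delta z,\qquad\delta=K^{-2/5},
$$

and use the identity

$$
\frac1{4s}-\frac{s^3}{12}+\frac s2=\frac23-\frac{(s-1)^3(s+3)}{12s}.
$$

With $e=\delta^2x_*[E-V(x_*)-i\kappa x_*]$, the eigenvalue equation becomes exactly

$$
\Big[-\partial_z\,s\,\partial_z-\frac{s+3}{4s}z^3+\tau z+\delta^3x_*^2\Big(\frac{\mu^2}{4}-1\Big)z-\frac{\delta^4\mu x_*^3}{2}z^2\Big]\psi=e\psi,\tag{D3}
$$

where

$$
\tau=\tfrac{\sqrt3}{2}K^{4/5}(\alpha-\sqrt3)+e^{i\pi/4}K^{3/10}\mu .\tag{D4}
$$

The two real parameters $(\mu,\alpha)$ thus cover the complex $\tau$ plane bijectively. For bounded $\tau$, the last two coefficients in the bracket are $O(K^{-1/5})$.

Consider the contour $z=r$ for $-1/\delta<r\le0$, and $z=e^{i\pi/4}r$ for $r\ge0$. In the $x$ plane, it runs from $0$ to $x_*$ and then horizontally to infinity. By the behavior at the origin and Eq. (D1), Eq. (D3) on this contour has the same set of eigenvalues as $T_k$, after the above rescaling.

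Multiply the equation by $dz/dr$ to obtain a form in $r$. Its kinetic coefficient is $s$ for $r<0$ and $e^{-i\pi/4}+\delta r$ for $r>0$. Its cubic term is $|r|^3(1+3/s)/4$ on both parts.

Since $0\le\arg s\le\pi/4$, both terms are sectorial. The cubic term has real part at least $|r|^3/4$, so it dominates the remaining terms after a shift of $e$. Lemma 1 applies, and the bounded weight $dz/dr$ multiplying $e$ does not affect norm convergence.

As $k\to\infty$, the eigenvalues $e$ therefore converge, locally uniformly in $\tau$, to those of $-\partial_z^2-z^3+\tau z$ with decay along $\arg z=\pi$ and $\arg z=\pi/4$. These rays lie in the same Stokes sectors as $\arg z=11\pi/10$ and $\arg z=\pi/10$. The substitution $z=-e^{i\pi/10}\xi$ turns the operator into $e^{-i\pi/5}$ times the oscillator (14), with $b=-e^{-i\pi/5}\tau$. The limit problem thus has a branch point $(\tau_*,e_*)$, where $\tau_*=|b_*|e^{i\pi/5}$.

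Choose a small disk $\mathcal D_e$ around $e_*$, and then an arbitrarily small closed disk $\mathcal D_\tau$ around $\tau_*$. We can arrange that $\partial\mathcal D_e$ avoids the limiting spectrum for all $\tau\in\mathcal D_\tau$. Along $\partial\mathcal D_\tau$, the distinct limiting eigenvalues in $\mathcal D_e$ remain separated and are permuted nontrivially.

Take $k$ large, and then $N$ large. The rescaled spectrum of $T_{k,N}$ in $\mathcal D_e$ is uniformly close to the limiting one and avoids $\partial\mathcal D_e$. If it were simple throughout $\mathcal D_\tau$, it would consist of single-valued continuous functions of $\tau$. One of them, however, follows a permuted limiting branch around $\partial\mathcal D_\tau$ and cannot return to its initial value.

There is therefore an EP in $\mathcal D_\tau$. The same argument applies to $T_k$. Solving Eq. (D4) for $\tau=\tau_*+o(1)$ gives Eq. (15), which proves Result 4(ii). ∎
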